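\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Prob}{\mathcal{P}}
\newcommand{\cconv}{\overline{\operatorname{co}}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The KMP implies the RNP for simplices]{The Krein-Milman property implies the Radon-Nikod\'ym property for simplices}
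\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a separable, closed and bounded simplex in an arbitrary Banach space has the Radon-Nikod\'ym property as soon as it has the Krein-Milman property (KMP). Thus Choquet's existence and uniqueness theorem holds for such simplices under the KMP alone. More generally, the two properties are equivalent for every separable, closed and normal cone which has the Riesz decomposition property or is affinely isomorphic to the positive cone of a von Neumann algebra predual. The proofs rest on a consequence of the KMP that is valid for all closed convex sets: every non-representable operator on $L_1$ admits what we call a cancellation. This condition characterises the Banach spaces in which every separable simplex has an extreme point, and we deduce that the latter is a three-space property.
\end{abstract}

\maketitle

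\tableofcontents

\section{Introduction}

By a theorem of Lindenstrauss, a Banach space with the Radon-Nikod\'ym property (RNP) has the Krein-Milman property (KMP): each of its non-empty, closed, bounded and convex subsets has an extreme point. The converse is one of the classical questions of the subject (see \cite[Chapter VII]{DU}). The answer is affirmative for dual spaces \cite{HM}, Banach lattices \cite{BT,Cas}, preduals of von Neumann algebras \cite{Chu,Cas}, spaces isomorphic to their square \cite{Sch85} and strongly regular sets \cite{Sch87,Ros88}. Each of these results restricts either the ambient space or the way in which the weak and norm topologies of the set interact.

A second line of work replaces extreme points by a notion that involves the weak topology. The RNP is characterised by the existence of preserved extreme points (see \cite{SSW}) and, as Aliaga, Garc\'ia-Lirola, Guerrero-Viu, Raja and Rueda Zoca have recently shown, by the existence of almost preserved extreme points \cite{APEP}. These authors trace the difficulty of the original question to the fact that ordinary extreme points carry only linear information.

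Here we keep ordinary extreme points, we allow any ambient space, and the structure that we impose on the set is linear too. A non-empty, closed, bounded and convex subset $C$ of a Banach space $X$ is a \textit{simplex} if the cone
$$\widetilde C:=\{(tx,t): x\in C,\ t\geq 0\}\subseteq X\oplus\R$$
is a lattice in the order that it defines. Our main result is that \textit{every separable simplex with the KMP has the RNP}.

Simplices are the natural setting for uniqueness of integral representations. In the non-compact case the theory was developed under the RNP by Edgar \cite{Edg} and by Bourgin and Edgar \cite{BE}, and simplices with the RNP were studied further by Rosenthal \cite{Ros89}. Our result shows that the KMP suffices for this theory. It does not follow from the theorem on strongly regular sets, since a simplex need not be strongly regular, nor from the theorem on Banach lattices. Indeed, a simplex generates an $L_1$-space, but the norm inherited from $X$ may be much weaker than the $L_1$-norm, and the band projections need not be continuous for it.

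To overcome this, we isolate a measure-theoretic consequence of the KMP. Call an operator $T\colon L_1(\lambda)\to X$ a \textit{$C$-operator} if it maps all probability densities into $C$.

\begin{definition}
A \textit{cancellation} for an operator $T\colon L_1(\lambda)\to X$ is a pair of operators $S',S\colon L_1(m)\to L_1(\lambda)$ with $0\leq S'\leq S$ such that $TS$ is representable and $TS'$ is not.

A closed convex set $C\subseteq X$, possibly unbounded, has the \textit{cancellation property} if every non-representable $C$-operator has a cancellation.
\end{definition}

In terms of martingales, the property says that a bounded divergent martingale can be averaged in two ways so that both results diverge while their sum converges.

The paper is organised as follows. Section~\ref{sec:notation} contains the background. In Section~\ref{sec:first} we establish the permanence properties of the cancellation property. In Section~\ref{sec:kmp} we prove that a non-representable operator with no cancellation always produces a simplex without extreme points (Theorem~\ref{theo:cancel}). Hence every closed convex set with the KMP has the cancellation property.

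Section~\ref{sec:cones} is devoted to cones. Theorem~\ref{theo:cones} shows that the KMP and the RNP are equivalent for separable, closed and normal cones that have the Riesz decomposition property, and for those that are affinely isomorphic to the positive cone of a von Neumann algebra predual. In this sense the theorems of \cite{BT,Chu} depend only on the algebraic structure of the positive cone.

In Section~\ref{sec:simplices} we return to simplices. We obtain the main result (Theorem~\ref{theo:simplex}), and we show that a closed convex set has the cancellation property if and only if every separable simplex in it has an extreme point (Theorem~\ref{theo:char}). For Banach spaces the latter condition is therefore a three-space property. For instance, if $Y$ is any closed subspace of $L_1$, then $Y$ or $L_1/Y$ fails the KMP. Section~\ref{sec:remarks} states the limits of these results.

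\section{Notation and preliminary results}\label{sec:notation}

Banach spaces are real, apart from von Neumann algebras and their preduals, and operators are linear and bounded. The letters $\lambda$ and $m$ denote Borel probability measures on compact metric spaces, and $\D(\lambda)$ is the set of probability densities in $L_1(\lambda)$. For a compact metric space $\Omega$, we write $\Prob(\Omega)$ for the set of Borel probabilities on $\Omega$ with the weak$^*$ topology.

\subsection{Representable operators}

An operator $T\colon L_1(\lambda)\to X$ is \textit{representable} if $Tf=\int fg\,d\lambda$ for some $g\in L_\infty(\lambda;X)$, called its \textit{density}. A closed convex set $C$ has the RNP if every $C$-operator is representable, and it has the KMP if each of its non-empty, closed, bounded and convex subsets has an extreme point. We use the following facts freely; see \cite{Bourgin,DU}.
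\begin{enumerate}
\item The RNP implies the KMP.
\item (Lewis-Stegall theorem) An operator is representable if and only if it factors through $\ell_1$. In particular, if $T$ is representable then so is $TS$ for every operator $S\colon L_1(m)\to L_1(\lambda)$.
\item The density of a representable $C$-operator lies in $C$ almost everywhere.
\end{enumerate}

Let $X$ be separable, and let $(x_n^*)\subseteq B_{X^*}$ satisfy $\norm{x}=\sup_n|x_n^*(x)|$ for all $x$. The compact injective operator
\begin{equation}\label{eq:embed}
X\longrightarrow \ell_2,\qquad x\longmapsto (2^{-n}x_n^*(x))_n
\end{equation}
allows us to regard $X$ as a linear subspace of $\ell_2$. By the Lusin-Souslin theorem \cite[Section 15]{Kechris}, $X$ is a Borel subset of $\ell_2$ and the two norms give the same Borel subsets of $X$. Every operator $T\colon L_1(\lambda)\to X$ is representable as an operator into $\ell_2$. We call the corresponding Borel function its \textit{$\ell_2$-density}.

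\begin{lemma}\label{lemma:density}
An operator $T\colon L_1(\lambda)\to X$ is representable if and only if its $\ell_2$-density $F$ lies in $X$ almost everywhere.
\end{lemma}

\begin{proof}
Necessity is clear. If $F\in X$ a.e., then $F$ is measurable for the norm of $X$, and $|x_n^*(F)|\leq\norm{T}$ a.e. for each $n$. So $F\in L_\infty(\lambda;X)$, and it represents $T$ because \eqref{eq:embed} is injective.
\end{proof}

\begin{lemma}\label{lemma:limit}
Let $U_n\colon L_1(m)\to X$ be uniformly bounded operators with densities $u_n$, and suppose that $U_nf\to Uf$ for every $f$. If $\{u_n(\omega):n\in\N\}$ is relatively weakly compact for almost every $\omega$, then $U$ is representable.
\end{lemma}

\begin{proof}
We may assume that $X$ is separable. Then $(u_n)$ converges weakly in $L_2(m;\ell_2)$ to the $\ell_2$-density $F$ of $U$. By Mazur's theorem, some sequence of convex combinations of the $u_n$ converges to $F$ a.e. in the norm of $\ell_2$. For almost every $\omega$, the closed convex hull of $\{u_n(\omega)\}$ in $X$ is weakly compact, hence closed in $\ell_2$, and so it contains $F(\omega)$. Now apply Lemma~\ref{lemma:density}.
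\end{proof}

\subsection{Cones}

A \textit{cone} is a closed convex set $P\subseteq X$ which is stable under multiplication by non-negative scalars. We write $x\leq y$ if $y-x\in P$, and $[x,y]$ for order intervals. For operators $U,V\colon L_1(m)\to X$, we write $U\leq V$ if $V-U$ is a $P$-operator.

The cone is \textit{normal} if there is a constant $\kappa$ such that $0\leq x\leq y$ implies $\norm{x}\leq\kappa\norm{y}$. In that case $P\cap(-P)=\{0\}$. It has the \textit{Riesz decomposition property} if $[0,x+y]=[0,x]+[0,y]$ for all $x,y\in P$. Equivalently, whenever $x_1,x_2\leq y_1,y_2$ in $P-P$, there is $z$ with $x_1,x_2\leq z\leq y_1,y_2$. Every cone that is a lattice has this property. If $C$ is non-empty, closed, bounded and convex, then $\widetilde C$ is a normal cone, because the norm is comparable on it with the last coordinate.

Two cones are \textit{affinely isomorphic} if there is an additive and positively homogeneous bijection between them. No continuity is required. However, any additive and positively homogeneous map $h$ from a cone into a normal cone satisfies
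\begin{equation}\label{eq:bounded}
\norm{hx}\leq c\norm{x}
\end{equation}
for some constant $c$. Otherwise there would be $x_n$ with $\norm{x_n}\leq 2^{-n}$ and $\norm{hx_n}\geq n$, although $0\leq hx_n\leq h(\sum_kx_k)$.

\section{First results on cancellations}\label{sec:first}

The cancellation property passes to closed convex subsets, and sets with the RNP have it vacuously. We will need one example in which it fails.

\begin{example}\label{exam:c0}
The positive cone of $c_0$ fails the cancellation property. Let $(I_n)$ enumerate the dyadic subintervals of $[0,1]$, and define $T\colon L_1[0,1]\to c_0$ by $Tf=(\int_{I_n}f)_n$. By Lemma~\ref{lemma:density}, an operator of the form $TS$ is representable if and only if $S^*\chi_{I_n}\to0$ a.e. Hence $T$ is not representable. It has no cancellation, since $0\leq S'\leq S$ implies $0\leq (S')^*\chi_{I_n}\leq S^*\chi_{I_n}$.
\end{example}

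\begin{proposition}\label{prop:permanence}
Let $X$ be a Banach space.
\begin{itemize}
\item[a)] If a closed, bounded and convex set $C\subseteq X$ has the cancellation property, then so does $\widetilde C$.
\item[b)] If a cone $P\subseteq X$ has the cancellation property, then so does $P\times P$.
\item[c)] If a closed subspace $Y$ and the quotient $X/Y$ have the cancellation property, then so does $X$.
\end{itemize}
\end{proposition}

\begin{proof}
We use the following observation in each part: if $R$ is a positive operator and $(S',S)$ is a cancellation for $TR$, then $(RS',RS)$ is a cancellation for $T$.

a) Let $T$ be a non-representable $\widetilde C$-operator on $L_1(\lambda)$. Its last coordinate is $f\mapsto\int fw\,d\lambda$ for some $0\leq w\in L_\infty(\lambda)$, and $T$ vanishes on the functions supported in $\{w=0\}$. So there is $\varepsilon>0$ such that the restriction of $T$ to the functions supported in $A:=\{w>\varepsilon\}$ is not representable. Choose $c>0$ so that $m:=cw\chi_A\lambda$ is a probability, and define $R\colon L_1(m)\to L_1(\lambda)$ by $Rf=c\chi_Af$. Then $TR$ is a non-representable $(C\times\{1\})$-operator, so it has a cancellation.

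b) Let $T=(T_1,T_2)$ be a non-representable $(P\times P)$-operator, say with $T_1$ non-representable, and let $(S',S)$ be a cancellation for $T_1$. If $T_2S$ is representable, this is a cancellation for $T$. Otherwise the $P$-operator $T_2S$ has a cancellation, which is also one for $TS$ because $T_1S$ is representable.

c) Let $T\colon L_1(\lambda)\to X$ be non-representable, and let $Q\colon X\to X/Y$ be the quotient map. Suppose first that $QT$ is representable. It factors through $\ell_1$, so the lifting property of $\ell_1$ gives a representable $G\colon L_1(\lambda)\to X$ with $QG=QT$. Then $T-G$ is a non-representable operator into $Y$, and any cancellation for it is one for $T$.

If $QT$ is not representable, let $(S',S)$ be a cancellation for $QT$. If $TS$ is representable, this is a cancellation for $T$. Otherwise the first case applies to $TS$.
\end{proof}

\section{The KMP implies the cancellation property}\label{sec:kmp}

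The goal of this section is the following theorem.

\begin{theorem}\label{theo:cancel}
Let $T\colon L_1(\lambda)\to X$ be a non-representable operator with no cancellation. Then the closure of $T(\D(\lambda))$ contains a separable simplex without extreme points.

In particular, every closed convex set with the KMP has the cancellation property.
\end{theorem}

Sets without extreme points have traditionally been obtained from bushes which are built so that every point of a suitable convex set splits along the branches \cite{BT,Ho,Sch85,Sch87}. The description of such sets by measures on the space of branches is developed in \cite{RW,AD}. We use the same picture, but we construct no bush. Instead we show that the measures that fail to split form a small family, all of whose members can be avoided at once.

Let $\Omega$ be the compact metric space that carries $\lambda$. Call a family $N\subseteq\Prob(\Omega)$ \textit{negligible} if there is a Borel set $Z$ with $\lambda(Z)=0$ and $\mu(Z)>0$ for every $\mu\in N$. Negligible families form a $\sigma$-ideal. They are the families of zero modulus, in the sense of Fuglede \cite{Fug}, for the exponent $p=\infty$.

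Our tool is the endpoint analogue of the duality between modulus and plans, which Ambrosio, Di Marino and Savar\'e proved for $1<p<\infty$ \cite{ADS}. It is related to Rainwater's lemma (see \cite{BES}) and to Mokobodzki's work on bands of measures (see \cite{KL}). We know of no published reference for the form that we need, so we give a proof.

\begin{lemma}\label{lemma:plan}
Let $N\subseteq\Prob(\Omega)$ be a Borel set which is not negligible. Then there is a Borel probability $m$ on $\Prob(\Omega)$ with $m(N)=1$ whose barycentre $\int\mu\,dm(\mu)$ is absolutely continuous with respect to $\lambda$.
\end{lemma}

\begin{proof}
For a non-negligible family $A$ and a bounded Borel function $f$, put
$$p_A(f):=\inf\bigl\{t\in\R:\{\mu\in A:\mu(f)>t\}\text{ is negligible}\bigr\}.$$
This is the essential supremum of $\mu\mapsto\mu(f)$ on $A$ relative to a $\sigma$-ideal that does not contain $A$. Hence $p_A$ is finite and sublinear, and $p_A(f)\leq\sup_{\mu\in A}\mu(f)$.

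Suppose that a uniformly bounded sequence $(f_j)$ of Borel functions converges $\lambda$-a.e. to $f$. The measures that charge the exceptional set form a negligible family, and $\mu(f_j)\to\mu(f)$ for all the others. Thus $p_A(f)\leq\sup_jp_A(f_j)$. It follows that $p_A$ is well defined on $L_\infty(\lambda)$, and that each convex set $\{f:p_A(f)\leq t,\ \norm{f}_\infty\leq r\}$ is closed in $L_2(\lambda)$, hence weak$^*$ closed in $L_\infty(\lambda)$. By the Krein-\v Smulian theorem, $p_A$ is weak$^*$ lower semicontinuous. So it is the support function of a non-empty closed convex set $\Gamma(A)\subseteq L_1(\lambda)$. Considering $f$ and $-f$, we get
\begin{equation}\label{eq:squeeze}
\inf_{\mu\in A}\mu(f)\leq\int fg\,d\lambda\leq\sup_{\mu\in A}\mu(f)\qquad(g\in\Gamma(A),\ f\in C(\Omega)).
\end{equation}
If $A=\bigcup_{i\in\N}A_i$, then $p_A$ is the supremum of the $p_{A_i}$ over the non-negligible $A_i$. By the Hahn-Banach theorem,
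\begin{equation}\label{eq:union}
\Gamma(A)=\cconv\Bigl(\bigcup\{\Gamma(A_i):A_i\text{ is not negligible}\}\Bigr),
\end{equation}
where the closure is taken in the norm of $L_1(\lambda)$.

Take a continuous surjection $\theta\colon\N^\N\to N$. For a finite sequence $s$ of integers, let $[s]\subseteq\N^\N$ be the set of its extensions and let $N_s:=\theta([s])$. Start with $t_\varnothing=1$ and any $g_\varnothing\in\Gamma(N)$. Using \eqref{eq:union} repeatedly, choose a finitely branching tree of sequences $s$ with $N_s$ non-negligible, together with $g_s\in\Gamma(N_s)$ and $t_s>0$, such that
$$t_s=\sum_it_{s^\frown i}\qquad\text{and}\qquad\Bigl\Vert t_sg_s-\sum_it_{s^\frown i}\,g_{s^\frown i}\Bigr\Vert_1\leq2^{-|s|}t_s.$$
Here the sums run over the immediate successors of $s$ in the tree. The functions $G_n:=\sum_{|s|=n}t_sg_s$ satisfy $\norm{G_{n+1}-G_n}_1\leq2^{-n}$, so they converge to some $G\in L_1(\lambda)$.

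Let $\rho$ be the probability on the branches of the tree with $\rho([s])=t_s$, and let $m$ be its image under $\theta$. Fix $f\in C(\Omega)$. By \eqref{eq:squeeze} and the continuity of $\theta$, the numbers $\int fg_{\sigma|n}\,d\lambda$ are bounded by $\norm{f}_\infty$ and converge to $\theta(\sigma)(f)$ for every branch $\sigma$. Integration with respect to $\rho$ gives $\int fG\,d\lambda=\int\mu(f)\,dm(\mu)$. So the barycentre of $m$ is $G\lambda$.
\end{proof}

We are ready to prove the theorem.

\begin{proof}[Proof of Theorem~\ref{theo:cancel}]
We may assume that $X$ is separable. Let $C$ be the closure of $T(\D(\lambda))$. By the Hahn-Banach theorem and the Lindel\"of property, we can choose the functionals in \eqref{eq:embed} so that
$$C=\{x\in X:x_n^*(x)\leq\sup x_n^*(C)\text{ for all }n\}.$$
The closure $K$ of $C$ in $\ell_2$ then satisfies $K\cap X=C$.

Let $F=(F_n)$ be the $\ell_2$-density of $T$. By Lemma~\ref{lemma:density} and Lusin's theorem, there is a compact set $\Omega_0\subseteq\Omega$ with $\lambda(\Omega_0)>0$ on which $F$ is continuous and takes values in $K\setminus X$. For a signed measure $\nu$ on $\Omega_0$, put $b(\nu):=\int F\,d\nu\in\ell_2$. The map $b$ is weak$^*$-to-norm continuous on bounded sets and sends $\Prob(\Omega_0)$ into $K$. Since $|2^nF_n|\leq\norm{T}$ on $\Omega_0$, we have
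\begin{equation}\label{eq:bnorm}
\norm{b(\nu)}_X\leq\norm{T}\norm{\nu}\qquad\text{whenever }b(\nu)\in X.
\end{equation}
Fix a dense sequence $(h_k)$ in $\{h\in C(\Omega):0\leq h\leq1\}$.

\medskip
\textbf{Claim:} There is a compact set $\Omega_1\subseteq\Omega_0$ with $\lambda(\Omega_1)>0$ such that, if $\mu\in\Prob(\Omega_1)$ and $b(\mu)\in X$, then $b(h\mu)\in X$ for every $h\in L_1(\mu)$.
\medskip

Consider the Borel sets
$$N_k:=\{\mu\in\Prob(\Omega_0):b(\mu)\in X,\ b(h_k\mu)\notin X\}.$$
Suppose that some $N_k$ is not negligible, and let $m$ be given by Lemma~\ref{lemma:plan}. For each $f\in L_1(m)$, the measure $\int f(\mu)\mu\,dm(\mu)$ is absolutely continuous with respect to $\lambda$. Let $Sf$ be its density and put $S'f:=h_kSf$. Then $\norm{S}\leq1$, $0\leq S'\leq S$ and, in $\ell_2$,
$$TSf=\int f(\mu)b(\mu)\,dm(\mu),\qquad TS'f=\int f(\mu)b(h_k\mu)\,dm(\mu).$$
By Lemma~\ref{lemma:density}, $(S',S)$ is a cancellation for $T$, contrary to the hypothesis.

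Hence $\bigcup_kN_k$ is negligible. Let $Z$ be a $\lambda$-null Borel set charged by all its members, and take a compact set $\Omega_1\subseteq\Omega_0\setminus Z$ of positive measure. If $\mu\in\Prob(\Omega_1)$ and $b(\mu)\in X$, then $\mu$ belongs to no $N_k$. So $b(h\mu)\in X$ for all $h$ in the linear span of $(h_k)$. This span is dense in $L_1(\mu)$, and the Claim follows from \eqref{eq:bnorm} and the completeness of $X$.

Next we shrink $\Omega_1$ to make $b$ injective, using an argument of Douglas \cite{Dou}. The compact convex set
$$\{\mu\in\Prob(\Omega_1):b(\mu)=T\chi_{\Omega_1}/\lambda(\Omega_1)\}$$
contains the normalised restriction of $\lambda$, so it has an extreme point $\mu_0$. The space $H:=\operatorname{span}\{1,F_1,F_2,\dots\}$ is dense in $L_1(\mu_0)$. Otherwise some non-zero $h\in L_\infty(\mu_0)$ with $|h|\leq1$ would annihilate $H$, and both measures $(1\pm h)\mu_0$ would belong to the above set. Thus each $h_k$ is the $\mu_0$-a.e. limit of a sequence in $H$. By Egorov's theorem, there is a compact set $\Omega_2\subseteq\Omega_1$ with $\mu_0(\Omega_2)>0$ on which each of these sequences converges uniformly. So the restrictions of the functions in $H$ are dense in $C(\Omega_2)$, and $b$ is injective on $\Prob(\Omega_2)$.

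Finally, let $D:=b(\Prob(\Omega_2))\cap X$. This is a closed convex subset of $C$. By the Claim, it contains the image of the normalised restriction of $\mu_0$ to $\Omega_2$. The map $\nu\mapsto(b(\nu),\nu(\Omega_2))$ is an additive and positively homogeneous bijection from
$$\mathcal B:=\{\nu\geq0\text{ on }\Omega_2:b(\nu)\in X\}$$
onto $\widetilde D$. By the Claim again, $0\leq\nu'\leq\nu\in\mathcal B$ implies $\nu'\in\mathcal B$. Hence $\mathcal B$ is a lattice and $D$ is a simplex. For the same reason, if $\mu\in\mathcal B$ is a probability but not a Dirac measure, then it is a proper convex combination of two different probabilities in $\mathcal B$, and so $b(\mu)$ is not extreme in $D$. But $\mathcal B$ contains no Dirac measure, because $b(\delta_\omega)=F(\omega)\notin X$. Therefore $D$ has no extreme points.
\end{proof}

\section{The KMP and the RNP for cones}\label{sec:cones}

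In this section we show that, for two classes of cones, the cancellation property can only hold vacuously.

\begin{theorem}\label{theo:cones}
Let $P$ be a separable normal cone in a Banach space $X$. Assume that $P$ has the Riesz decomposition property, or that $P$ is affinely isomorphic to the cone $M_*^+$ of normal positive functionals on a von Neumann algebra $M$. The following are equivalent:
\begin{enumerate}
\item $P$ has the RNP.
\item $P$ has the KMP.
\item $P$ has the cancellation property.
\end{enumerate}
\end{theorem}

The central step is that the cancellation property forces the natural projections of the cone to preserve representability, although they may be discontinuous. We prove this for both classes at once.

We say that $P$ has the \textit{weak decomposition property} if, whenever $p,q_1,q_2\in P$ and $p\leq q_1+q_2$, there are $r_1,r_2$ such that
\begin{equation}\label{eq:decomp}
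0\leq r_i\leq q_i\quad\text{and}\quad\pm(p-r_1-r_2)\leq tr_1+t^{-1}r_2\quad\text{for all }t>0.
\end{equation}
The Riesz decomposition property gives this with $p=r_1+r_2$.

Borrowing a term from Alfsen and Shultz \cite{AS}, we call two positive linear projections $\Pi_1,\Pi_2$ on $P-P$ \textit{complementary compressions} if
$$P\cap\ker\Pi_1=\Pi_2(P),\qquad P\cap\ker\Pi_2=\Pi_1(P)$$
and $x\leq2(\Pi_1x+\Pi_2x)$ for every $x\in P$. If $P$ is normal and $V$ is a $P$-operator, then $\Pi_iV$ is bounded by \eqref{eq:bounded}, so it is again a $P$-operator.

\begin{proposition}\label{prop:compression}
Let $P$ be a separable normal cone with the weak decomposition property and the cancellation property. Let $\Pi_1,\Pi_2$ be complementary compressions. If $V$ is a representable $P$-operator, then $\Pi_1V$ and $\Pi_2V$ are representable.
\end{proposition}

\begin{proof}
Suppose that $T:=(\Pi_1V,\Pi_2V)$ is not representable. By Proposition~\ref{prop:permanence}~b), it has a cancellation $(S',S)$, defined on some $L_1(m)$. Then $2\Pi_1VS$ and $2\Pi_2VS$ have Borel densities $q_1$ and $q_2$. Since $V$ is representable, $VS'$ has a Borel density $p$ as well. From
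$$0\leq VS'\leq VS\leq2\Pi_1VS+2\Pi_2VS$$
we get $p,q_1,q_2\in P$ and $p\leq q_1+q_2$ almost everywhere.

The set of triples $(\omega,r_1,r_2)$ for which \eqref{eq:decomp} holds with the data $p(\omega)$, $q_1(\omega)$, $q_2(\omega)$ is Borel, and almost all of its $\omega$-sections are non-empty. As $P$ is a Polish space, the Jankov-von Neumann theorem \cite[Theorem 18.1]{Kechris} gives $m$-measurable functions $r_1,r_2$ that satisfy \eqref{eq:decomp} a.e. They are essentially bounded because $P$ is normal.

Fix $0\leq f\in L_1(m)$ and put $x:=VS'f$ and $y_i:=\int fr_i\,dm$. Integrating \eqref{eq:decomp}, we obtain
$$0\leq y_i\leq2\Pi_iVSf\qquad\text{and}\qquad\pm(x-y_1-y_2)\leq ty_1+t^{-1}y_2\quad(t>0).$$
The first inequalities give $\Pi_2y_1=\Pi_1y_2=0$, and hence $\Pi_iy_i=y_i$. Applying $\Pi_1$ to the second ones, we get $\pm(\Pi_1x-y_1)\leq ty_1$ for all $t>0$. So $\Pi_1x=y_1$, and likewise $\Pi_2x=y_2$. This means that $(r_1,r_2)$ is a density for $TS'$, which is a contradiction.
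\end{proof}

The conclusion can fail without the cancellation property, even for the cone over a simplex.

\begin{example}
For a measure $\sigma$ on $[0,1]$, put $J\sigma:=(2^{-n}\int t^n\,d\sigma)_{n\geq0}$, and write $\sigma=\sigma_a+\sigma_s$ for its Lebesgue decomposition. The set
$$P:=\{(f,J\sigma)\in L_1[0,1]\oplus\ell_2:|f|\leq\sigma\}$$
is a cone with the bounded base $\{\sigma([0,1])=1\}$. It is a lattice, since the coordinates $(\sigma_a+f,\sigma_a-f,\sigma_s)$ identify it with the product of two copies of $L_1^+$ and the cone of positive singular measures. The band projection $\Pi$ onto the first factor sends the representable operator $Vf=(0,Jf)$ to $\Pi Vf=\frac12(f,Jf)$, which is not representable.
\end{example}

In the next two subsections we pass from $\Pi V$ to an arbitrary operator $U\colon L_1(m)\to X$ with $0\leq U\leq V$, by the following approximation. Fix a refining sequence $(\pi_n)$ of finite Borel partitions that generates the Borel $\sigma$-algebra. Suppose that for each $n$ and each $B\in\pi_n$ we have a linear map $h_{n,B}$ on $P-P$ with
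\begin{equation}\label{eq:approx}
\norm{h_{n,B}V\chi_B-U\chi_B}\leq\frac{m(B)}{n},
\end{equation}
and set
\begin{equation}\label{eq:Un}
U_nf:=\sum_{B\in\pi_n}h_{n,B}V(\chi_Bf).
\end{equation}
Then $\norm{U_nf-Uf}\leq\norm{f}_1/n$ for every $\pi_n$-measurable $f$. So $U_nf\to Uf$ for all $f\in L_1(m)$, provided that the $U_n$ are uniformly bounded.

\subsection{Cones with the Riesz decomposition property}

\begin{proposition}\label{prop:riesz}
Let $P$ be a separable normal cone with the Riesz decomposition property and the cancellation property. If $0\leq U\leq V$ and $V$ is representable, then $U$ is representable.
\end{proposition}

\begin{proof}
We first show that every increasing net in $P$ with an upper bound $x$ converges in norm. Otherwise there are $z_n\in P$ with $\inf_n\norm{z_n}>0$ all of whose finite sums lie in $[0,x]$. By normality, $\sum_nz_n$ is weakly unconditionally Cauchy. By the Bessaga-Pe\l czy\'nski theorem, a subsequence of $(z_n)$ is equivalent to the unit vector basis of $c_0$. Then $P$ contains a copy of the positive cone of $c_0$, contrary to Example~\ref{exam:c0}. As $P$ is closed, the limit of such a net is its supremum. It follows that decreasing nets in $P$ converge to their infima.

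Let $E:=P-P$. For $x,y\in P$, the Riesz decomposition property shows that $[0,x]\cap[0,y]$ is directed upwards and that every lower bound of $\{x,y\}$ in $E$ lies below one of its elements. So its supremum is $x\wedge y$, and $E$ is a vector lattice. The lattice norm
$$\norm{x}_E:=\sup\{\norm{y}:|y|\leq|x|\}$$
dominates the norm of $X$, and $\norm{x}_E\leq2\kappa\norm{x}$ for $x\in P$. If $x_n\in P$ and $\sum_n\norm{x_n}_E<\infty$, then $\sum_nx_n$ converges in $X$ and its tails lie in $P$, so it converges in $E$. Thus $E$ is a Banach lattice, and by the first paragraph its norm is order continuous. Consequently $E$ is Dedekind complete and its order intervals are weakly compact \cite[Section 4.1]{AB}. They are then weakly compact in $X$ too.

If $\Pi$ is a band projection of $E$, then $\Pi$ and $I-\Pi$ are complementary compressions. So $\Pi V$ is representable by Proposition~\ref{prop:compression}. Since $0\leq U\chi_B\leq V\chi_B$, Freudenthal's spectral theorem \cite[Section 2.1]{AB} provides linear combinations $h_{n,B}$ of band projections that satisfy $0\leq h_{n,B}\leq I$ and \eqref{eq:approx}. The operators $U_n$ in \eqref{eq:Un} are representable and satisfy $0\leq U_n\leq V$. Hence they are uniformly bounded, and their densities lie a.e. in the weakly compact set $[0,v(\omega)]$, where $v$ is the density of $V$. Lemma~\ref{lemma:limit} completes the proof.
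\end{proof}

\subsection{Cones of normal positive functionals}

For a self-adjoint $a\in M$ and $\varphi\in M_*$, we write
$$(a\varphi a)(z):=\varphi(aza),\qquad(a\circ\varphi)(z):=\tfrac12\varphi(az+za)\qquad(z\in M).$$
We need two classical results.
\begin{enumerate}
\item (Sakai \cite[Section 1.24]{Sakai}) If $0\leq\psi\leq\varphi$ in $M_*$, then $\psi=a\circ\varphi$ for some $a\in M$ with $0\leq a\leq1$.
\item (Akemann, see \cite[Theorem III.5.4]{Tak}) A bounded subset of $M_*$ is relatively weakly compact if $\varphi(e_k)\to0$ uniformly on it for every sequence of projections $e_k\downarrow0$.
\end{enumerate}

\begin{proposition}\label{prop:vn}
Let $P$ be a separable normal cone with the cancellation property which is affinely isomorphic to $M_*^+$. If $0\leq U\leq V$ and $V$ is representable, then $U$ is representable.
\end{proposition}

\begin{proof}
Identify $P-P$ with the hermitian part of $M_*$. By \eqref{eq:bounded}, the norms of $X$ and $M_*$ are comparable on $P$. So $P$-operators are bounded into $M_*$ and, by the Jordan decomposition, the inclusion of $(P-P,\norm{\cdot}_{M_*})$ into $X$ is bounded.

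Let us check the weak decomposition property. Let $p\leq q_1+q_2$ in $M_*^+$. Consider the direct sum of the GNS representations of $q_1$ and $q_2$, with cyclic vectors $\xi_1$ and $\xi_2$, and write $\varphi_\xi$ for the vector functional of $\xi$. Since $p\leq\varphi_{\xi_1+\xi_2}$, there is an operator $0\leq c\leq1$ in the commutant with $p=\varphi_{c\xi_1+c\xi_2}$. Put $r_i:=\varphi_{c\xi_i}$. Then $0\leq r_i\leq q_i$, and
$$tr_1+t^{-1}r_2\pm(p-r_1-r_2)=\varphi_{t^{1/2}c\xi_1\pm t^{-1/2}c\xi_2}\geq0.$$
This is \eqref{eq:decomp}.

For a projection $e\in M$, the maps $\Pi_1\varphi=e\varphi e$ and $\Pi_2\varphi=(1-e)\varphi(1-e)$ are complementary compressions. The conditions on the kernels follow from the Cauchy-Schwarz inequality, and $2(\Pi_1\varphi+\Pi_2\varphi)-\varphi=(2e-1)\varphi(2e-1)$. By Proposition~\ref{prop:compression}, the linear span $\mathcal R$ of the representable $P$-operators on $L_1(m)$ is invariant under composition with $\Pi_1$ and $\Pi_2$. We have the identities
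$$e\circ\varphi=\tfrac12(\varphi+\Pi_1\varphi-\Pi_2\varphi),\qquad a\varphi a=2a\circ(a\circ\varphi)-a^2\circ\varphi.$$
So $\mathcal R$ is invariant under $\varphi\mapsto a\circ\varphi$ and $\varphi\mapsto a\varphi a$ for every self-adjoint $a$ with finite spectrum.

By Sakai's theorem and the spectral theorem, there are $0\leq a_{n,B}\leq1$ with finite spectrum such that the maps $h_{n,B}\varphi:=a_{n,B}\circ\varphi$ satisfy \eqref{eq:approx}. Define $U_n$ by \eqref{eq:Un}, and put
$$W_nf:=\sum_{B\in\pi_n}a_{n,B}V(\chi_Bf)a_{n,B}.$$
Both sequences of operators are uniformly bounded and representable, and each $W_n$ is a $P$-operator. Let $u_n$, $w_n$ and $v$ be the densities of $U_n$, $W_n$ and $V$.

If $\varphi\geq0$ and $d=t^{1/2}a\mp t^{-1/2}$, then $d\varphi d\geq0$, that is, $\pm2a\circ\varphi\leq t\,a\varphi a+t^{-1}\varphi$. Hence, for almost every $\omega$,
$$\pm2u_n(\omega)\leq tw_n(\omega)+t^{-1}v(\omega)\qquad(n\in\N,\ t>0).$$
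Moreover, $w_n(\omega)\in P$ and $\norm{w_n(\omega)}_{M_*}\leq L$ for a constant $L$. It follows that $u_n(\omega)\in P-P$ and, on optimising over $t$, that
$$|u_n(\omega)(z)|\leq\sqrt{L\,v(\omega)(z)}\qquad(z\in M,\ 0\leq z\leq1).$$
Since $v(\omega)$ is a normal functional, Akemann's criterion shows that $\{u_n(\omega):n\in\N\}$ is relatively weakly compact in $M_*$, and hence in $X$. Lemma~\ref{lemma:limit} completes the proof.
\end{proof}

The theorem follows at once.

\begin{proof}[Proof of Theorem~\ref{theo:cones}]
(1)$\Rightarrow$(2) holds for all closed convex sets, and so does (2)$\Rightarrow$(3) by Theorem~\ref{theo:cancel}.

(3)$\Rightarrow$(1): If a $P$-operator $T$ were not representable, it would have a cancellation $(S',S)$. Then $0\leq TS'\leq TS$, with $TS$ representable and $TS'$ not. This contradicts Proposition~\ref{prop:riesz} or Proposition~\ref{prop:vn}.
\end{proof}

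\section{Simplices}\label{sec:simplices}

We come to the result announced in the title.

\begin{theorem}\label{theo:simplex}
Let $C$ be a separable, closed, bounded and convex subset of a Banach space. Assume that $C$ is a simplex, or that $C$ is affinely isomorphic to the set of normal states of a von Neumann algebra. The following are equivalent:
\begin{enumerate}
\item $C$ has the RNP.
\item $C$ has the KMP.
\item $C$ has the cancellation property.
\end{enumerate}
\end{theorem}

\begin{proof}
As before, only (3)$\Rightarrow$(1) needs proof. The separable normal cone $\widetilde C$ is a lattice or is affinely isomorphic to some $M_*^+$, and it has the cancellation property by Proposition~\ref{prop:permanence}~a). By Theorem~\ref{theo:cones} it has the RNP, and so does its subset $C\times\{1\}$.
\end{proof}

A closed, bounded and convex set with the RNP is the closed convex hull of its strongly exposed points. If it is a separable simplex, then each of its points has a unique representing probability carried by the extreme points \cite{Edg,BE}; see \cite[Chapters 3 and 6]{Bourgin} for these statements about sets. We therefore obtain the following.

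\begin{corollary}
Let $C$ be a separable simplex in a Banach space with the KMP. Then $C$ is the closed convex hull of its strongly exposed points, and every point of $C$ is the barycentre of a unique Borel probability carried by the extreme points of $C$.
\end{corollary}

We can also describe the cancellation property of an arbitrary convex set in geometric terms.

\begin{theorem}\label{theo:char}
Let $C$ be a closed convex subset of a Banach space. The following are equivalent:
\begin{enumerate}
\item Every separable simplex contained in $C$ has the RNP.
\item Every separable simplex contained in $C$ has an extreme point.
\item $C$ has the cancellation property.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) holds because the RNP implies the KMP, and (2)$\Rightarrow$(3) is Theorem~\ref{theo:cancel}. For (3)$\Rightarrow$(1), note that the cancellation property passes to closed convex subsets and apply Theorem~\ref{theo:simplex}.
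\end{proof}

Together with Proposition~\ref{prop:permanence}~c), this gives a three-space theorem.

\begin{corollary}\label{cor:three}
Let $Y$ be a closed subspace of a Banach space $X$. If every separable simplex in $Y$ and in $X/Y$ has an extreme point, in particular if $Y$ and $X/Y$ have the KMP, then every separable simplex in $X$ has the RNP.
\end{corollary}

\begin{example}
The probability densities form a separable simplex without extreme points in $L_1=L_1[0,1]$. So if $X$ contains a copy of $L_1$ and $Y$ is any closed subspace of $X$, then $Y$ or $X/Y$ fails the KMP. This cannot be proved by finding $L_1$ in one of the two spaces: Talagrand \cite{Tal} constructed a subspace $Y$ of $L_1$ such that neither $Y$ nor $L_1/Y$ contains a copy of $L_1$.
\end{example}

\section{Concluding remarks and open questions}\label{sec:remarks}

Our results do not decide whether the KMP implies the RNP for arbitrary closed convex sets or Banach spaces. What they show in that generality is that a set with the KMP has the cancellation property, so that no separable simplex inside it can witness a failure of the RNP.

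The essential use of separability in Theorems~\ref{theo:cones} and~\ref{theo:simplex} is the measurable selection in Proposition~\ref{prop:compression}. In a non-separable cone, the decompositions \eqref{eq:decomp} of points from a separable set might not be available within any separable set.

\begin{question}
Does every non-separable simplex with the KMP have the RNP?
\end{question}

Corollary~\ref{cor:three} concerns simplices, and we have not proved that the KMP itself is a three-space property. For separable spaces, this would follow from Proposition~\ref{prop:permanence} and a converse to Theorem~\ref{theo:cancel}.

\begin{question}
Does every separable Banach space with the cancellation property have the KMP? Equivalently, if a separable Banach space fails the KMP, must it contain a simplex without extreme points?
\end{question}

\end{document}
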